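\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\D}{\mathbb{D}}
\begin{document}
\title{Projective Metrisability by Two Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The metrics sharing their unparameterised geodesics with a given connection
correspond to the non-degenerate solutions of a linear equation. All solutions
of that equation correspond, in turn, to the parallel sections of a modified
tractor connection. We give a short, self-contained proof of this theorem in
the form due to Eastwood and Matveev. The first correspondence comes from a
single identity. The second comes from taking two divergences on Thomas's
Ricci-flat cone, which also explains its projective invariance.
\end{abstract}
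\maketitle

\section{Introduction}
Let $M$ be a smooth oriented manifold of dimension $n\geq2$. Connections on
tangent bundles will be torsion-free, and two of them are called projectively
equivalent when their geodesics agree up to reparameterisation. The
metrisability problem asks for the metrics whose Levi-Civita connection is
projectively equivalent to a given connection~$\nabla$.

Liouville~\cite{li} saw that this problem is linear when $n=2$. In general, the
linear equation and a closed system equivalent to it are due to
Sinjukov~\cite{s} and Mike\v{s}~\cite{mi}. Eastwood and Matveev~\cite{em} put
the closed system in projectively invariant form and related it to the Cartan
connection. Our Theorems~\ref{linear}, \ref{prolong}, and~\ref{cartan} contain
their Theorems~2.2--2.3, 3.1, and~5.1 respectively. Only the proofs are at
issue here. The main idea is to prolong on a Ricci-flat manifold of one higher
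dimension, where the lower order terms that fill the usual calculation do not
occur. We compare this with earlier arguments in \S\ref{remarks}.

We use abstract indices and the conventions of~\cite{em}. By a classical
theorem~\cite{w}, the connections projectively equivalent to $\nabla$ are
\begin{equation}\label{change}
\hat\nabla_av^b=\nabla_av^b+\Upsilon_av^b+\delta_a{}^b\Upsilon_cv^c,
\end{equation}
where $\Upsilon_a$ is any $1$-form. For a volume form $\epsilon$ this gives
$\hat\nabla_a\epsilon=\nabla_a\epsilon-(n+1)\Upsilon_a\epsilon$. Hence every
projective class contains a connection that is \emph{special}, meaning that it
preserves a volume form (cf.~\cite{mh}). The special connections in a class
differ by exact~$\Upsilon_a$. From now on, we suppose that $\nabla\epsilon=0$.

The curvature and Ricci tensors are defined by
$$(\nabla_a\nabla_b-\nabla_b\nabla_a)v^c=R_{ab}{}^c{}_dv^d,\qquad
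R_{bd}=R_{cb}{}^c{}_d.$$
For any torsion-free connection, the second Bianchi identity contracts to
\begin{equation}\label{bianchi}
\nabla_cR_{ab}{}^c{}_d=\nabla_aR_{bd}-\nabla_bR_{ad}.
\end{equation}
For a special connection $R_{ab}{}^c{}_c=0$, so $R_{ab}$ is symmetric by the
first Bianchi identity. The Schouten, Weyl, and Cotton--York tensors are
\begin{gather*}
\Rho_{ab}=\tfrac1{n-1}R_{ab},\qquad
W_{ab}{}^c{}_d=R_{ab}{}^c{}_d-\delta_a{}^c\Rho_{bd}+\delta_b{}^c\Rho_{ad},\\
Y_{abc}=\tfrac12(\nabla_a\Rho_{bc}-\nabla_b\Rho_{ac}).
\end{gather*}
We shall need nothing about them beyond these definitions.

\section{The linear equation}
The equation in question, for a symmetric tensor $\sigma^{bc}$, is
\begin{equation}\label{key}
\nabla_a\sigma^{bc}=\delta_a{}^b\mu^c+\delta_a{}^c\mu^b\quad
\mbox{for some vector field }\mu^a.
\end{equation}
In this section $\sigma^{ab}$ is non-degenerate, with inverse $\sigma_{ab}$,
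and determinants are taken in frames of unit $\epsilon$-volume. Put
\begin{equation}\label{metric}
g^{ab}=|\det\sigma|\,\sigma^{ab}.
\end{equation}
This is a signature-preserving bijection of the set of non-degenerate symmetric
tensors, with inverse $\sigma^{ab}=|\det(g^{cd})|^{-1/(n+1)}g^{ab}$.

\begin{proposition}\label{identity}
The connection {\rm(\ref{change})} annihilates $g^{bc}$ if and only if
$$E_a{}^{bc}:=\nabla_a\sigma^{bc}+\delta_a{}^b\sigma^{cd}\Upsilon_d
+\delta_a{}^c\sigma^{bd}\Upsilon_d$$
vanishes.
\end{proposition}
\begin{proof}
Since $\nabla\epsilon=0$, the rule for differentiating a determinant reads
$\nabla_a\log|\det\sigma|=\sigma_{de}\nabla_a\sigma^{de}$. So (\ref{change})
gives
\begin{align*}
|\det\sigma|^{-1}\hat\nabla_ag^{bc}
&=E_a{}^{bc}+(\sigma_{de}\nabla_a\sigma^{de}+2\Upsilon_a)\sigma^{bc}\\
&=E_a{}^{bc}+(\sigma_{de}E_a{}^{de})\sigma^{bc}.
\end{align*}
If $E_a{}^{bc}=0$, this vanishes. Conversely, if it vanishes, contraction with
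$\sigma_{bc}$ gives $(n+1)\sigma_{de}E_a{}^{de}=0$, and then $E_a{}^{bc}=0$.
\end{proof}

\begin{theorem}\label{linear}
Formula {\rm(\ref{metric})} is a bijection from the non-degenerate solutions of
{\rm(\ref{key})} to the metrics whose Levi-Civita connection is projectively
equivalent to~$\nabla$. Positive definite solutions correspond to Riemannian
metrics.
\end{theorem}
\begin{proof}
The equation $E_a{}^{bc}=0$ is (\ref{key}) with $\mu^a=-\sigma^{ab}\Upsilon_b$,
and every vector field has this form for a unique~$\Upsilon_b$.
\end{proof}

The correspondence is stated in \cite{em} in terms of metric connections. These
must be understood to come with their metrics, since $\sigma$ and $2\sigma$
yield the same connection.

\section{Prolongation on the cone}
We now allow $\sigma^{ab}$ to be degenerate. Let $t$ be the second coordinate
on $M\times\mathbb R$ and put $X=\partial/\partial t$. Capital indices refer to
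$M\times\mathbb R$. They split into a lower case index along $M$ and the index
$0$ along~$X$. Regarding vector fields $u,v$ on $M$ as $t$-independent fields
on the product, define a connection by
\begin{equation}\label{cone}
\D_uv=\nabla_uv+\Rho(u,v)X,\qquad\D_uX=\D_Xu=-u,\qquad\D_XX=-X.
\end{equation}
It is torsion-free because $\Rho$ is symmetric. This is Thomas's
cone~\cite{t}, with the direction of $X$ chosen to match the signs
in~\cite{em}. The following facts are standard (see \cite[\S2.2]{gl}), but we
include their proof.

\begin{proposition}\label{thomas}
The curvature $\Omega_{AB}{}^C{}_E$ of\/ $\D$ vanishes when $X$ is inserted in
any lower index. Its other components are
$$\Omega_{ab}{}^c{}_d=W_{ab}{}^c{}_d,\qquad\Omega_{ab}{}^0{}_d=2Y_{abd}.$$
In particular, $\D$ is Ricci-flat.
\end{proposition}
\begin{proof}
On $t$-independent vector fields $\D_X$ acts as $-1$, so it commutes
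with~$\D_u$. Thus $\Omega(X,\cdot)=0$, and the first Bianchi identity gives
$\Omega(\cdot,\cdot)X=0$. For $u,v,w$ on~$M$,
$$\D_u\D_vw=\nabla_u\nabla_vw-\Rho(v,w)u+
\big(u(\Rho(v,w))+\Rho(u,\nabla_vw)\big)X.$$
Skewing in $u,v$ and subtracting $\D_{[u,v]}w$ gives the stated components. The
Ricci tensor is therefore $W_{cb}{}^c{}_d=R_{bd}-(n-1)\Rho_{bd}=0$.
\end{proof}

Call a tensor field \emph{homogeneous} if it is $e^{2t}$ times a field
independent of~$t$. This property is preserved by~$\D$. If $T$ is homogeneous
with $r$ upper and $s$ lower indices, then (\ref{cone}) gives
$\D_XT=(2-r+s)T$. Since $\D_AX^B=-\delta_A{}^B$, it follows that
\begin{equation}\label{euler}
\D_A(X^AT)=-(n-1+r-s)T.
\end{equation}
The whole of the prolongation is contained in the next statement.

\begin{proposition}\label{divergences}
Let $\Sigma^{BC}$ be symmetric and homogeneous, and put
$K_A{}^C=\Omega_{AB}{}^C{}_E\Sigma^{BE}$. Then
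\begin{equation}\label{open}
\D_B\Sigma^{BC}=0\quad\mbox{and}\quad
\D_A\Sigma^{BC}=X^BQ_A{}^C+X^CQ_A{}^B\ \mbox{ for some }Q_A{}^C
\end{equation}
if and only if
\begin{equation}\label{closed}
\D_A\Sigma^{BC}=\tfrac1n\big(X^BK_A{}^C+X^CK_A{}^B\big).
\end{equation}
\end{proposition}
\begin{proof}
Proposition~\ref{thomas} gives $X^BK_B{}^C=0$ and $K_B{}^B=0$, so
(\ref{closed}) implies~(\ref{open}).

Conversely, assume (\ref{open}). Then $Q_A{}^c=\D_A\Sigma^{c0}$ and
$2Q_A{}^0=\D_A\Sigma^{00}$, so $Q_A{}^C$ and $q_A:=\D_CQ_A{}^C$ are
homogeneous. As $\D$ is Ricci-flat and $\Sigma$ is divergence-free, the Ricci
identity and (\ref{euler}) give
\begin{equation}\label{first}
K_A{}^C=(\D_A\D_B-\D_B\D_A)\Sigma^{BC}=-\D_B\D_A\Sigma^{BC}=nQ_A{}^C-X^Cq_A.
\end{equation}
Now take the divergence on~$C$. By (\ref{euler}), the right hand side yields
$nq_A+(n-2)q_A$, so
$$2(n-1)q_A=(\D_C\Omega_{AB}{}^C{}_E)\Sigma^{BE}
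+\Omega_{AB}{}^C{}_E\big(X^BQ_C{}^E+X^EQ_C{}^B\big).$$
The first term vanishes by (\ref{bianchi}) for the Ricci-flat connection~$\D$.
The second vanishes because $X$ annihilates~$\Omega$. Hence $q_A=0$, and
(\ref{first}) says that $Q=K/n$.
\end{proof}

It remains to read this on~$M$. Symmetric homogeneous tensors correspond to
sections $(\sigma^{bc},\mu^b,\rho)$ of
$\mathcal T=\bigodot^2TM\oplus TM\oplus\mathbb R$ by
$$\Sigma^{bc}=e^{2t}\sigma^{bc},\qquad\Sigma^{b0}=e^{2t}\mu^b,\qquad
\Sigma^{00}=e^{2t}\rho.$$
From (\ref{cone}) we have $\D_0\Sigma^{BC}=0$ and
\begin{equation}\label{tractor}
\begin{pmatrix}\D_a\Sigma^{bc}\\ \D_a\Sigma^{b0}\\ \D_a\Sigma^{00}\end{pmatrix}
=e^{2t}\begin{pmatrix}
\nabla_a\sigma^{bc}-\delta_a{}^b\mu^c-\delta_a{}^c\mu^b\\
\nabla_a\mu^b-\delta_a{}^b\rho+\Rho_{ac}\sigma^{bc}\\
\nabla_a\rho+2\Rho_{ab}\mu^b\end{pmatrix}.
\end{equation}

\begin{theorem}\label{prolong}
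The projection $(\sigma^{bc},\mu^b,\rho)\mapsto\sigma^{bc}$ is a linear
bijection from the parallel sections of the connection
\begin{equation}\label{connection}
\begin{pmatrix}\sigma^{bc}\\ \mu^b\\ \rho\end{pmatrix}\longmapsto
\begin{pmatrix}
\nabla_a\sigma^{bc}-\delta_a{}^b\mu^c-\delta_a{}^c\mu^b\\
\nabla_a\mu^b-\delta_a{}^b\rho+\Rho_{ac}\sigma^{bc}
-\frac1nW_{ac}{}^b{}_d\sigma^{cd}\\
\nabla_a\rho+2\Rho_{ab}\mu^b-\frac4nY_{abc}\sigma^{bc}\end{pmatrix}
\end{equation}
on $\mathcal T$ to the solutions of\/ {\rm(\ref{key})}.
\end{theorem}
\begin{proof}
By (\ref{tractor}), $\Sigma$ is divergence-free exactly when
$$(n+1)\mu^c=\nabla_b\sigma^{bc},\qquad
n\rho=\nabla_b\mu^b+\Rho_{bc}\sigma^{bc}.$$
So each $\sigma$ has a unique divergence-free lift. The second condition in
(\ref{open}) says that the top row of (\ref{tractor}) vanishes. This is
(\ref{key}), whose trace forces the same value of~$\mu$. Thus the solutions of
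(\ref{open}) are exactly the lifts of the solutions of~(\ref{key}). Finally,
Proposition~\ref{thomas} gives
$$K_0{}^C=0,\qquad K_a{}^b=e^{2t}W_{ac}{}^b{}_d\sigma^{cd},\qquad
K_a{}^0=2e^{2t}Y_{abc}\sigma^{bc},$$
so the difference of the two sides of (\ref{closed}) is $e^{2t}$
times~(\ref{connection}). Now apply Proposition~\ref{divergences}.
\end{proof}

\section{Projective invariance}
Equations (\ref{open}) and (\ref{closed}) involve only $\D$ and~$X$. Their
invariance is therefore a consequence of the following classical fact.

\begin{proposition}\label{invariance}
Let $\hat\nabla$ be given by {\rm(\ref{change})} with $\Upsilon_a=\nabla_af$.
In the product decomposition defined by $\hat t=t+f$, the connection $\D$ is
the cone of\/~$\hat\nabla$.
\end{proposition}
\begin{proof}
In the new decomposition $X$ is unchanged, and a vector field $u$ on $M$ lifts
to $\hat u=u-\Upsilon(u)X$. By (\ref{cone}),
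$$\D_{\hat u}\hat v\equiv\nabla_uv+\Upsilon(u)v+\Upsilon(v)u=\hat\nabla_uv
\pmod X.$$
So $\D$ has the form (\ref{cone}) for $\hat\nabla$, with some tensor $S$ on $M$
in place of~$\hat\Rho$. This tensor is symmetric because $\D$ is torsion-free.
The calculation in Proposition~\ref{thomas} shows that the Ricci tensor of $\D$
is then $(n-1)(\hat\Rho-S)$. Hence $S=\hat\Rho$.
\end{proof}

Since $d\hat t=dt+\Upsilon$ and $e^{2t}=e^{-2f}e^{2\hat t}$, the new components
of $\Sigma$ are
\begin{equation}\label{transform}
\begin{pmatrix}\hat\sigma^{bc}\\ \hat\mu^b\\ \hat\rho\end{pmatrix}
=e^{-2f}\begin{pmatrix}\sigma^{bc}\\ \mu^b+\Upsilon_c\sigma^{bc}\\
\rho+2\Upsilon_b\mu^b+\Upsilon_b\Upsilon_c\sigma^{bc}\end{pmatrix}.
\end{equation}
With this identification, both (\ref{tractor}) and (\ref{connection}) are
independent of the special connection chosen in the projective class. The same
holds for the trace-free part of $\nabla_a\sigma^{bc}$, with $\sigma^{bc}$ of
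weight~$-2$, because it comes from the top row of (\ref{tractor}) for the
divergence-free lift.

\section{The Cartan connection}
The law (\ref{transform}) defines the symmetric square of the standard tractor
bundle. The column on the right of (\ref{tractor}) is the defining formula for
its tractor connection $\nabla^{\mathcal T}$, which is the connection induced
by the normal Cartan connection (see~\cite{beg}, and \cite[\S5]{em} for these
signs). Our results may therefore be collected as follows.

\begin{theorem}\label{cartan}
The solutions of\/ {\rm(\ref{key})} correspond bijectively to the solutions of
the projectively invariant system
$$\nabla^{\mathcal T}_a\begin{pmatrix}\sigma^{bc}\\ \mu^b\\ \rho\end{pmatrix}
=\frac1n\begin{pmatrix}0\\ W_{ac}{}^b{}_d\sigma^{cd}\\
4Y_{abc}\sigma^{bc}\end{pmatrix}.$$
Those with $\sigma^{bc}$ positive definite correspond bijectively,
by\/~{\rm(\ref{metric})}, to the Riemannian metrics having the same
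unparameterised geodesics as~$\nabla$.
\end{theorem}

\section{Concluding remarks}\label{remarks}
The shortest earlier proofs of Theorem~\ref{linear} known to us are Matveev's
in~\cite{ma} and the linearisation principle of Calderbank, Slov\'ak, and
Sou\v{c}ek~\cite{css}. They introduce weighted tensors, establish the
invariance of the operator in~(\ref{key}), and then treat the two directions
separately. Proposition~\ref{identity} replaces these steps by one identity.
The choice $\Upsilon_a=-\sigma_{ab}\mu^b$ is taken from that argument, so the
gain here is one of economy and the mechanism is not new.

The larger saving is in Theorems~\ref{prolong} and~\ref{cartan}. The proof
in~\cite{em} eliminates derivatives on~$M$, collecting terms in $\Rho\mu$ and
$(\nabla\Rho)\sigma$ with the help of the Bianchi identity for~$W$. It then
compares the outcome with the tractor connection and checks invariance from the
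transformation law of~$Y$. Hammerl, Somberg, Sou\v{c}ek, and
\v{S}ilhan~\cite{hsss} instead correct the tractor connection iteratively,
inverting Kostant's Laplacian. On the cone we still use the Ricci and Bianchi
identities, but every term in the second divergence other than
$2(n-1)q_A$ vanishes by itself. The two curvature corrections appear together
as the components of~$K/n$, and no transformation law for $\Rho$, $W$, or $Y$
is needed. The price is Proposition~\ref{thomas}, which amounts to the formula
for the tractor curvature. If one wants only the bare system (\ref{connection})
for one fixed connection, direct elimination is of comparable length once that
price is counted. The cone gives the invariance and the link with the Cartan
connection as well.

Several ingredients are borrowed. The divergence-free lift is the BGG splitting
operator, as computed by \v{C}ap, Gover, and Macbeth~\cite{cgm}. The compact
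form (\ref{closed}) of the closed system is known; see~\cite{fg} and
\cite[(2.4)]{bh}. Gover and Leistner~\cite{gl} prolong the Killing tensor
equation using Thomas's operator $\D$ and its curvature, and theirs is the
closest method to ours. We have not found the proof of
Proposition~\ref{divergences} in the literature.

\end{document}
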